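\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\sO{\mathscr{O}}
\newcommand\sA{\mathscr{A}}
\newcommand\sD{\mathscr{D}}
\newcommand\sE{\mathscr{E}}
\newcommand\sF{\mathscr{F}}
\newcommand\sG{\mathscr{G}}
\newcommand\sK{\mathscr{K}}
\newcommand\sR{\mathscr{R}}
\newcommand\wt{\widetilde}
\newcommand\on{\operatorname}

\begin{document}

\title{Extending Curve Fibrations from Ample Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a reduced ample divisor in a smooth projective variety $X$ of dimension $n\geq 3$, and let $Z$ be a smooth projective variety with $\dim(Z)<\dim(Y)$. We prove that every morphism $Y\to Z$ extends to $X$, unless $Z\simeq\PP^{n-2}$. For $\PP^1$-bundles $Y\to Z$ this is the result of Litt and Liu which settled Sommese's conjectural classification. We assume nothing about the genus or the singularities of the fibers, and we do not assume flatness. If $Z$ is only normal, we show that extension can fail only when $Z$ is rationally chain connected and has no almost holomorphic fibration. It does fail for a fibration over a quadric cone.
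\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Sommese showed that a surjective morphism $p:Y\to Z$ from a smooth ample divisor $Y$ in a smooth projective variety $X$ extends to $X$ whenever $\dim(Y)-\dim(Z)\geq 2$ (\cite{sommese}; see \cite[Theorem 3.1]{BI}). In relative dimension one there are exceptions. Our goal is to determine the smooth varieties $Z$ over which they occur. We work over $\CC$ and write $n=\dim(X)$.

The best understood case is that of a projective bundle $p$ over a smooth base, which is the subject of \cite[Conjecture 5.5.1]{BS}. For $n\geq 4$ the conjecture says that $X$ is a projective bundle over $Z$ in which $Y$ is a fiberwise hyperplane, except when $p$ is the second projection of $\PP^1\times\PP^{n-2}$. Litt \cite{litt-bundle} proved it when $\rho(Z)=1$ or $Z$ is not uniruled, and reduced the rest to a characterization of projective space, which Liu \cite{liu} then established. The main point of their proof is that a $\PP^1$-bundle $p$ extends unless $Z\simeq\PP^{n-2}$. We show that this holds with no hypothesis on $p$.

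\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 3$ and $Y\subset X$ a reduced ample divisor. Let $Z$ be a smooth projective variety with $\dim(Z)<\dim(Y)$. If $Z\not\simeq\PP^{n-2}$, then the restriction map
$$\on{Hom}(X,Z)\to\on{Hom}(Y,Z)$$
is a bijection.
\end{thm}

This applies to conic bundles with singular fibers (Corollary \ref{conic}), to fibrations in curves of any genus, and to maps which are not equidimensional. For such maps, extension was known when $Z$ is finite over an Abelian variety or has nef cotangent bundle; see \cite{litt-lefschetz}. Criteria for extending extremal contractions are surveyed in \cite{BI}, and fibrations whose relative dimension exceeds the codimension of $Y$ are studied in \cite{dFL}.

We deduce Theorem \ref{main} from a result on singular targets. By an \emph{almost holomorphic fibration} on $Z$ we mean a proper surjective morphism $U\to T$, where $U\subset Z$ is a dense open set and $0<\dim(T)<\dim(Z)$.

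\begin{thm}\label{singular}
Let $X$ and $Y$ be as in Theorem \ref{main}, and let $Z$ be a normal projective variety with $\dim(Z)<\dim(Y)$. Suppose that $p:Y\to Z$ does not extend to $X$. Then $p$ is surjective, $\dim(Z)=n-2$, and $Z$ is rationally chain connected and has no almost holomorphic fibration.
\end{thm}

\begin{rem}
None of the three conditions on $Z$ in Theorem \ref{main} can be dropped. The identity map of a smooth hypersurface in $\PP^n$ does not extend. For $n\geq 4$, a general hypersurface of bidegree $(n-1,e)$ in $\PP^1\times\PP^{n-1}$ has a fibration over $\PP^{n-2}$ which does not extend \cite{ottem}; for $e=1$ it is $\PP^1\times\PP^{n-2}$. Finally, Example \ref{cone} gives a non-extendable map with connected fibers from a smooth ample divisor onto a quadric cone. We do not classify the non-extendable maps onto $\PP^{n-2}$, and we do not know whether $\rho(Z)=1$ in Theorem \ref{singular}.
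\end{rem}

We start from Litt's idea that the obstruction to extending $p$ over an infinitesimal neighborhood of $Y$ is a map from a positive sheaf to $T_Z$. For a $\PP^1$-bundle this sheaf is ample, and Liu's theorem applies. When $p$ has singular fibers the sheaf is only generically positive. This says much less: the tangent bundle of the blow-up of $\PP^2$ at a point contains a big line bundle. We therefore use a second piece of information, namely that the pullback of an ample divisor on $Z$ extends to a Cartier divisor $D$ on $X$.

The obstructions of all orders define a foliation on a finite cover of $Z$. If it has a non-constant rational first integral, we show that a multiple of $D$ is effective (Lemma \ref{nonvanishing}). A fibration on $Z$ gives such first integrals, and induces a fibration on $X$. Induction on the dimension shows that $D$ is nef on its fibers, and then Bogomolov's inequality kills the obstructions. This proves Theorem \ref{singular}. As in \cite{liu}, a result of Araujo, Druel and Kov\'acs \cite{ADK} finishes the smooth case.

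\section{The Proof}

\subsection{The obstruction sheaves}
The induction passes through singular subvarieties of $X$. Until the end of \S\ref{sections} we therefore work in the following setting.
\begin{itemize}
\item[($*$)] $X$ is a normal projective variety of dimension $n\geq 3$, and $Y$ is an effective ample Cartier divisor. We are given a morphism $p:Y_{\rm red}\to\PP$ to a projective space, with image of dimension at most $b:=n-2$, and a Cartier divisor $D$ on $X$ with $\sO(D)|_{Y_{\rm red}}\simeq p^*\sO(1)$.
\end{itemize}
A log resolution followed by a Kawamata covering \cite[Proposition 4.1.12]{lazarsfeld} gives a smooth projective variety $X'$ and a generically finite surjection $\pi:X'\to X$ such that $\pi^*Y$ is a multiple of a reduced simple normal crossings divisor $Y'$. Let $L$ be the class of $Y'$. It is semiample and big, so $Y'$ is connected. We keep the names of divisors when pulling them back. Fix a rational $\eta>0$ such that $L-\eta D$ is the pullback of an ample $\QQ$-divisor on $X$.

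Let $g:Y'\to W$ be the Stein factorization of $p\circ\pi$, and let $H$ be the pullback of a hyperplane to $W$. Thus $H$ is ample and $g^*H\sim D|_{Y'}$. For $k\geq 1$ let $Y'_k$ be the scheme $kY'$, and put
$$\sR_k=R^1g_*\sO_{Y'}(-kL).$$
We begin with a singular version of the duality argument of \cite{sommese}.

\begin{lem}\label{vanishing}
Let $k\geq 1$.
\begin{enumerate}
\item We have $g_*\sO_{Y'}(-kL)=0$. If $\dim(W)<b$ then $\sR_k=0$, and if $\dim(W)=b$ then $\sR_k=\mathscr{H}om(g_*\omega_{Y'}(kL),\omega_W)$.
\item $H^i(Y',-kL-jD)=0$ for $i\leq b$ and $j\geq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f=(\pi,p\circ\pi):Y'\to X\times\PP$. Grauert--Riemenschneider vanishing for $\pi$, applied to twists of
$$0\to\omega_{X'}\to\omega_{X'}(L)\to\omega_{Y'}\to 0,$$
gives $R^if_*\omega_{Y'}(kL+jD)=0$ for $i>0$.

We now use the vanishing theorem of Ambro and Fujino \cite[Theorem 1.1(ii)]{fujino}. It says that if $f$ is a proper morphism from a simple normal crossings variety, and a Cartier divisor $A$ is $\QQ$-linearly equivalent to the pullback of a $\QQ$-divisor which is ample over some base, then $f_*\omega(A)$ has no higher direct images to that base. Here $kL+jD=(kL-\eta D)+(j+\eta)D$ is pulled back from an ample class on $X\times\PP$. Taking the base to be a point gives (2), by Serre duality. Taking it to be $\PP$ shows that $R^ig_*\omega_{Y'}(kL)=0$ for $i>0$. By Grothendieck duality,
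$$\mathbf{R}g_*\sO_{Y'}(-kL)=\mathbf{R}\mathscr{H}om(g_*\omega_{Y'}(kL),\omega_W^\bullet)[-b-1].$$
Since $\omega_W^\bullet$ begins with $\omega_W$ in degree $-\dim(W)$, this gives (1).
\end{proof}

Let $U\subset W$ be open, in the Zariski or the analytic topology. By (1), a section of $\sO(mH)$ over $U$ has at most one lift to a section of $\sO(mD)$ on the part of $Y'_k$ over $U$. The obstruction to lifting it further to $Y'_{k+1}$ lies in $H^0(U,\sR_k(mH))$. A global section which lifts to every $Y'_k$ lifts to $X'$, because $H^1(X',mD-kL)=0$ for $k\gg 0$ by Kawamata--Viehweg vanishing. We then say that it \emph{extends}. If $\dim(W)<b$, every global section extends.

To return to the normal variety $X$ we use norms and traces. If a non-zero section of $mH$ extends, with $m>0$, then its norm is a non-zero section of a multiple of $D$ on $X$. If a section or function on $Y_{\rm red}$ pulls back to the restriction of one on $X'$, then the trace of the latter, divided by $\deg(\pi)$, extends it to $X$. The same holds over open subsets of $X$.

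\begin{lem}\label{normal}
If $\dim(W)=b$, then $W$ is a normal variety. In particular $\sR_k$ is reflexive.
\end{lem}
\begin{proof}
\emph{Step 1: $H^i(Y',-jD)=0$ for $i<b$ and $j\geq 1$.} Let $l\gg j$ be sufficiently divisible, and let $Y''\in|lL|$ be very general, hence smooth. Since $D$ is nef on $lY'$, it is nef on $Y''$ \cite[Proposition 1.4.14]{lazarsfeld}. Its numerical dimension there is $b$, as one sees by computing intersection numbers on $Y'$. Kawamata--Viehweg vanishing gives $H^i(Y'',-jD)=0$ for $i<b$, and $H^i(X',-jD-lL)=0$ for $i<n$. So $H^i(X',-jD)=0$ for $i<b$. By Lemma \ref{vanishing}(2) and descending induction on $k$, we also have $H^i(X',-jD-kL)=0$ for $i\leq b$ and $k\geq 1$. The restriction sequence of $Y'$ now gives the claim.

\emph{Step 2: $W$ is equidimensional and $S_2$.} For $0\leq c<b$, let $W_c$ be the intersection of $c$ general members of a very ample multiple of $H$. By Step 1 and induction, $H^i(g^{-1}W_c,-jD)=0$ for $i<b-c$ and $j\geq 1$. Moreover $g_*\sO_{g^{-1}W_c}=\sO_{W_c}$, since at each step the general equation is a non-zero-divisor on $R^1g_*\sO$. Hence $H^i(W_c,-jH)=0$ for $i<\min(2,b-c)$ and $j\geq 1$. By duality, $W_c$ has depth at least $\min(2,b-c)$ at each closed point.

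A component of $W$ of dimension $c<b$ would give isolated points of $W_c$. A point of depth one whose closure has dimension $c\leq b-2$ would give closed points of $W_c$ of depth at most one. Both are excluded.

\emph{Step 3: the curve $C=W_{b-1}$ is unibranch.} Suppose that $C$ has at least two branches at $w$. Let $S$ be the preimage of a small analytic neighborhood of $w$ in $C$. By Bertini's theorem it is a simple normal crossings surface, and it is connected. Write $S_i$ for its components and $\Gamma_{ij}=S_i\cap S_j$. Each $S_i$ is either compact and mapped to $w$, or maps onto one branch.

Put $x_i=1$ if $S_i$ maps onto the first branch, and $x_i=0$ if it maps onto another one. Define $x_i$ for the compact components by the equations
$$\sum_{j\neq i}(x_j-x_i)\,A\cdot\Gamma_{ij}=0,$$
where $A$ is ample on $X'$. This is a Dirichlet problem on a finite connected graph, so it has a solution with $0\leq x_i\leq 1$. If $\Gamma_{ij}$ is not compact then $x_i=x_j$. Thus
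$$\Delta_i=\sum_{j\neq i}(x_j-x_i)\Gamma_{ij}$$
is a divisor on $S_i$ supported over $w$. We have $\Delta_i^2\leq 0$, by the Hodge index theorem if $S_i$ is compact and by Zariski's lemma otherwise. On the other hand,
\begin{equation}\label{identity}
\sum_i\Delta_i^2=\sum_{i<j,\ x_i\neq x_j}(x_i-x_j)^2\,L\cdot\Gamma_{ij}.
\end{equation}
Indeed, $L\cdot\Gamma_{ij}$ is the sum of the self-intersections of $\Gamma_{ij}$ in $S_i$ and $S_j$ and the number of triple points on $\Gamma_{ij}$. The self-intersections occur on the left with the same coefficients as on the right. A point of $S_i\cap S_j\cap S_l$ contributes $2(x_j-x_i)(x_l-x_i)$ and its two cyclic permutations to the left side, and these add up to $(x_i-x_j)^2+(x_j-x_l)^2+(x_l-x_i)^2$. (This computation is in the spirit of Garland's method.)

Since $L$ is nef, every term in \eqref{identity} is zero. For non-compact $S_i$ it follows that $\Delta_i$ is a multiple of the fiber over $w$ and that $L\cdot\Delta_i=0$. So $\Delta_i=0$ if $L$ has positive degree on the fibers of $S_i$. There is such a component over each branch: otherwise the semiample class $L$ would be torsion on a generic fiber of $g$, contradicting Lemma \ref{vanishing}(1). If $S_i$ and $S_j$ meet along a non-compact curve $\Gamma$, then $\Delta_i\cdot\Gamma=\Delta_j\cdot\Gamma$, so $\Delta_i=0$ implies $\Delta_j=0$. As the fibers of $g$ are connected, $\Delta_i=0$ for every non-compact $S_i$.

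Consequently, if $x_i=1$ then $x_j=1$ for every $S_j$ meeting $S_i$; for compact $S_i$ this follows from the defining equation and $x_j\leq 1$. Since $S$ is connected, all $x_i$ equal $1$. This is a contradiction.

By Step 3, the normalization of $W$ is bijective outside a subset of codimension two. But $W$ is seminormal, because $Y'$ is seminormal and $g_*\sO_{Y'}=\sO_W$. So $W$ is regular in codimension one. By Step 2 it is normal, and being connected it is irreducible.
\end{proof}

\subsection{The foliation}
In this subsection and the next we assume $\dim(W)=b$. An open subset of $W$ is \emph{large} if it is smooth and its complement has codimension at least two. An $\RR$-Weil divisor $G$ on $W$ is \emph{big} if $G-\epsilon H$ is $\RR$-linearly equivalent to an effective divisor for some $\epsilon>0$. It is \emph{pseudoeffective} if $G+\epsilon H$ is big for every $\epsilon>0$. We will use that an analytic section of a reflexive algebraic sheaf over a large open set extends to $W$, and hence is algebraic.

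Put $\sE_k=\sR_k^\vee$. Call a torsion-free sheaf \emph{positive} if over some large open set it has a finite filtration with locally free quotients, each of which receives a generically surjective map from a product $\sE_{k_1}\otimes\cdots\otimes\sE_{k_j}$ with $j\geq 1$. Positivity is preserved by extensions and by tensor products modulo torsion. It also passes to the target of a generically surjective map.

\begin{lem}\label{positivity}
Let $\sG$ be a positive sheaf.
\begin{enumerate}
\item There are a large open set $W^\circ$ and a dense open set $W^{\circ\circ}$ such that $\sG$ is an ample vector bundle on every complete irreducible curve in $W^\circ$ meeting $W^{\circ\circ}$.
\item Let $G$ be a Weil divisor and $j\geq 1$. If there is a non-zero map $\sG^{\otimes j}\to\sO(G)$ over a large open set, then $G-j\eta H$ is pseudoeffective.
\end{enumerate}
\end{lem}
\begin{proof}
By generic smoothness of the strata of $Y'$, the map $g$ is a flat family of connected nodal curves over a dense open subset of $W$. Regard these curves as stable maps to $X'$. By properness of the stack of stable maps, there is a generically finite surjection $\mu:W_1\to W$, with $W_1$ smooth and projective, over which the family extends to a flat family $h:\mathcal{Y}\to W_1$ of connected nodal curves. It comes with a map $\mathcal{Y}\to Y'$ over $\mu$. On each fiber $L$ is nef of positive degree, so $-kL$ has no sections. Hence $\wt\sR_k=R^1h_*\sO(-kL)$ is locally free and commutes with base change. There is a natural map $\mu^*\sR_k\to\wt\sR_k$, which is generically an isomorphism.

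We claim that the $\QQ$-twisted bundle $\wt\sR_k^\vee\langle-\eta H\rangle$ is nef. The argument follows Koll\'ar's topological proof of the injectivity theorem \cite[Chapter 9]{kollar-shaf}. If the claim fails, there are a smooth projective curve $C\to W_1$, a divisor $A$ on $C$ with $\deg A<\eta H\cdot C$, and a non-zero section $\xi$ of $\wt\sR_k|_C(A)$. Put $S=\mathcal{Y}\times_{W_1}C$ and
$$N=kL-A=(kL-\eta D)+(\eta H-A),$$
so that $\xi\in H^1(S,-N)$. Fix a fiber $S_0$. For suitable $m\geq 2$ the system $|mN-S_0|$ is free. Let $\wt S\to S$ be the cyclic cover of degree $m$ branched along the sum of $S_0$ and a general member. Its general fiber $\wt S_t$ is a nodal curve, and $\xi\in H^1(\wt S,\sO)$ is an eigenvector for a non-trivial character of the covering group.

For any projective scheme $V$ there are functorial maps
$$H^1(V,\CC)\to H^1(V,\sO_V)\to\on{gr}^0_FH^1(V,\CC)$$
with surjective composite, and the second is an isomorphism for nodal curves \cite{dubois}. Choose $\gamma\in H^1(\wt S,\CC)$ with the same character as $\xi$ and the same image in $\on{gr}^0_F$. The group fixes every point over $S_0$, so $\gamma$ restricts to zero on that fiber. By proper base change it restricts to zero on all nearby fibers. Thus $\xi$ vanishes on $\wt S_t$ for general $t$ near $0$, and so $\xi=0$. This proves the claim.

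For (1), a curve as in the statement has a finite cover which lifts to $W_1$. There $\sE_k$ receives a generically surjective map from the ample bundle $\wt\sR_k^\vee$. On a smooth curve, ampleness passes to targets of generically surjective maps, to tensor products and to extensions.

For (2), the filtration gives a non-zero map $\sE_{k_1}\otimes\cdots\otimes\sE_{k_{j'}}\to\sO(G)$ with $j'\geq j$. It determines a torsion-free quotient of $\bigotimes_i\wt\sR_{k_i}^\vee$ of rank one, with determinant $G_1$, say. By the claim $G_1-j'\eta H$ is pseudoeffective. Over a large open subset of $W$, the divisor $\mu^*G-G_1$ is linearly equivalent to an effective one. Now push forward to $W$.
\end{proof}

A \emph{foliation} is a saturated subsheaf of $T_W$ closed under the Lie bracket. A \emph{first integral} is a function annihilated by it.

\begin{lem}\label{foliation}
There is a positive foliation $\sF\subset T_W$, possibly zero, such that a germ of holomorphic function on $W$ lifts to every $Y'_k$ if and only if it is a first integral of $\sF$.
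\end{lem}
\begin{proof}
In the analytic topology put $\sA_k=g_*\sO_{Y'_k}$. By Lemma \ref{vanishing}(1) we have $\sO_W=\sA_1\supset\sA_2\supset\cdots$, and $\sA_{k+1}$ is the kernel of the connecting map
$$\theta_k:\sA_k\to\sR_k.$$
If $u_1,\dots,u_r\in\sA_k$ and $\phi$ is holomorphic, then $\phi(u)\in\sA_k$. Applying $\phi$ to local lifts to $Y'_{k+1}$ gives
\begin{equation}\label{chain}
\theta_k(\phi(u))=\sum_i\frac{\partial\phi}{\partial u_i}(u)\,\theta_k(u_i).
\end{equation}

We construct positive foliations $0=\sF_1\subset\sF_2\subset\cdots$ such that $\sA_k$ is the sheaf of first integrals of $\sF_k$. Suppose $\sF_k$ is given. It is regular on a large open set. There $(T_W/\sF_k)^\vee$ has local bases $du_1,\dots,du_r$ such that the first integrals are the functions of the $u_i$. By \eqref{chain}, the rule $du\mapsto\theta_k(u)$ defines a linear map $(T_W/\sF_k)^\vee\to\sR_k$, which is algebraic. Let $\sD\subset T_W$ be the saturated subsheaf generated by $\sF_k$ and the image of the transpose $\sE_k\to T_W/\sF_k$. It is positive. As $\sR_k$ is torsion-free, $\sA_{k+1}$ consists of the functions annihilated by $\sD$.

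The bracket induces a linear map $\sD\otimes\sD\to T_W/\sD$, so the saturation of $\sD+[\sD,\sD]$ is again positive. It annihilates the same functions. Repeating this finitely many times gives $\sF_{k+1}$. The saturated sheaves $\sF_k$ stabilize, and we let $\sF$ be their union.
\end{proof}

\subsection{Extending sections}\label{sections}
Call an effective divisor on $W$ \emph{invariant} if on some large open set it is locally defined by holomorphic first integrals of $\sF$.

\begin{lem}\label{criterion}
Suppose that the divisor of $s\in H^0(W,mH)$ is $V+N$, where $V$ and $N$ are effective, $V$ is invariant and $N$ is not big. Then $s$ extends. In particular, if $\sF=0$ then every section extends.
\end{lem}
\begin{proof}
Work first over a suitable large open set $W^\circ$. The local equations of $V$, and the units relating them, lift uniquely to each $Y'_k$. They define compatible line bundles $\mathscr{V}_k$ with sections $s_V$ on the part of $Y'_k$ over $W^\circ$. On $Y'$ write $s=s_Vs_N$. The successive obstructions to lifting $s_N$ to a section of $\mathscr{V}_{k+1}^{-1}(mD)$ lie in $H^0(W^\circ,\sR_k(N))$. A non-zero element would give a non-zero map $\sE_k\to\sO(N)$, and $N$ would be big by Lemma \ref{positivity}(2). So $s$ lifts to every $Y'_k$ over $W^\circ$.

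Since lifts are unique, the global obstruction at each stage is a section of $\sR_k(mH)$ vanishing on $W^\circ$. It is zero because $\sR_k$ is torsion-free.
\end{proof}

The next lemma is the main step. Its second step is modeled on Nakayama's treatment of divisors of numerical dimension zero \cite[V.1]{nakayama}, and its third is close to a theorem of Lehmann \cite{lehmann}. We use the theorem of Bogomolov and McQuillan in the form of \cite[Theorem 1]{KST}: if a foliation on a normal projective variety is regular and ample along a complete curve in the smooth locus, then the leaf through a general point of the curve is algebraic, with rationally connected closure. By Lemma \ref{positivity}(1), this applies to a non-zero $\sF$ and a general complete intersection curve.

\begin{lem}\label{nonvanishing}
Suppose $\sF\neq T_W$. Then every rational first integral of $\sF$ is a quotient of two sections of some $mH$, $m>0$, both of which extend. In particular, a positive multiple of $D$ is linearly equivalent to an effective divisor on $X$.
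\end{lem}
\begin{proof}
By Lemma \ref{criterion} we may assume that $\sF$ has rank $e>0$. There are then a resolution $\rho:\wt W\to W$ and a surjection $f:\wt W\to T$ onto a smooth projective variety, with rationally connected general fiber $\Phi$, such that $\sF=\ker df$ generically. We have $\dim(T)=b-e>0$, and the field of rational first integrals is $\CC(T)$.

Call a divisor on $\wt W$ \emph{vertical} if none of its components dominates $T$. Each such component lies in the zero divisor of an element of $\CC(T)$. So if $V$ is effective and vertical, then $\rho_*V$ is invariant.

Let $A$ be a general very ample divisor on $T$, so that $f^*A$ has no $\rho$-exceptional component. Let $t_0>0$ be the largest real number for which
$$\tau=\rho^*H-t_0f^*A$$
is pseudoeffective. Then $\rho_*\tau$ is not big. Otherwise $(1-\epsilon)H\sim_\RR t_0\rho_*f^*A+E$ with $E\geq 0$ and $0<\epsilon<1$. The pullback of the right side is at least $t_0f^*A$, contradicting the choice of $t_0$.

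Let $\tau=P+N$ be the $\sigma$-decomposition \cite[III.1]{nakayama}. Thus $N$ is an effective $\RR$-divisor, $P$ is pseudoeffective, and the sum of $P$ and any ample $\RR$-divisor has stable base locus of codimension at least two.

\emph{Step 1: a Wronskian estimate.} Let $G$ be an integral divisor on $\wt W$, and let $a>0$ be such that $\rho_*G-aH$ is not big. Let $r$ be the rank of $H^0(\wt W,G)\to H^0(\Phi,G)$ for general $\Phi$. We claim that
\begin{equation}\label{bound}
r\leq 2\binom{\lfloor 2a/\eta\rfloor+e}{e}.
\end{equation}
Work on a large open subset of $W$ over which $\rho$ is an isomorphism and $\sF$ is regular. Let $\sK_0=H^0(\wt W,G)\otimes\sO$, and let $\sK_j\subset\sK_0$ be the kernel of the map to jets of order $j-1$ along $\sF$. Then
$$\sK_j/\sK_{j+1}\subset\on{Sym}^j\sF^\vee\otimes\sO(\rho_*G).$$
Let $r_j$ be the rank of this sheaf, and put $J=\sum jr_j$. A section on $\Phi$ is determined by its jets at a point, so $\sum r_j=r$. The torsion-free sheaf $\sK_0/\bigcap\sK_j$ is globally generated, so its determinant has a non-zero section. This gives a non-zero map $\sF^{\otimes J}\to\sO(r\rho_*G)$ on a large open set. Lemma \ref{positivity}(2) now yields $J\eta\leq ra$. Hence $\sum_{j\leq 2a/\eta}r_j\geq r/2$, which implies \eqref{bound}.

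\emph{Step 2: $P$ is numerically trivial on $\Phi$.} Choose a divisor $A_1$ such that $A_1+\lceil mP\rceil-mP$ is ample for all $m\geq 1$. The stable base loci of the big divisors $\lceil mP\rceil+A_1$ have codimension at least two. Take $\Phi$ very general, and let $\Gamma\subset\Phi$ be a very general complete intersection curve. It avoids all these loci.

Let $\beta:\widehat W\to\wt W$ be the blow-up of $\Gamma$, and let $\Xi=\beta^{-1}(\Gamma)$. Choose a sufficiently ample $A_2$, so that in particular $\beta^*A_2-K_{\widehat W}-\Xi$ is ample, and put
$$G_m=\lceil mP\rceil+A_1+A_2.$$
The asymptotic multiplier ideal $\mathscr{J}$ of $\beta^*(\lceil mP\rceil+A_1)$ is trivial near $\Xi$, and $H^1(\widehat W,\sO(\beta^*G_m-\Xi)\otimes\mathscr{J})=0$ by Nadel vanishing. Therefore
\begin{equation}\label{onto}
H^0(\wt W,G_m)\to H^0(\Gamma,G_m)\quad\text{is surjective for all }m\geq 1.
\end{equation}
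As $G_m-m\tau$ is bounded above by a fixed divisor, there is an $a$, independent of $m$, such that $\rho_*G_m-aH$ is not big. By \eqref{bound} and \eqref{onto}, $h^0(\Gamma,G_m)$ is bounded, so $P\cdot\Gamma\leq 0$. Since $P|_\Phi$ is pseudoeffective, it is numerically trivial.

\emph{Step 3: for every $\epsilon>0$, the divisor $P+\epsilon f^*A$ is $\RR$-linearly equivalent to an effective vertical divisor.} By Step 2, $P$ is a real combination of integral divisors which are numerically trivial on $\Phi$. As $\Phi$ is rationally connected, these are linearly trivial on the generic fiber. So we may replace $P$ by an $\RR$-linearly equivalent vertical divisor, and define $G_m$ as above using the new $P$. For $A_2$ sufficiently ample, \eqref{onto} gives non-zero rational functions $v_m$ with $\on{div}(v_m)+G_m\geq 0$.

All the $v_m$ are sections of $A_1+A_2$ on the generic fiber of $f$. Let $u_1,\dots,u_l$ be a basis of the space of such sections over $\CC(T)$. The jets of the $u_i$ along the fibers are linearly independent over $\CC(W)$. Hence there are $\CC(T)$-linear differential operators $\Lambda_i$ on $\CC(W)$ with $\Lambda_i(u_j)=\delta_{ij}$. Along each prime divisor of $\wt W$ they lower the order of vanishing by a bounded amount, and they preserve the local rings of all but finitely many prime divisors.

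For each $m$, some $h_m=\Lambda_i(v_m)$ is non-zero. It lies in $\CC(T)$, so its divisor is vertical. It follows that
$$\on{div}(h_m)+mP+V_0\geq 0$$
for an effective vertical divisor $V_0$ independent of $m$. For $m\gg 0$, the divisor $\epsilon f^*A-V_0/m$ is $\RR$-linearly equivalent to an effective vertical divisor. This proves the claim.

\emph{Step 4.} By Step 3 we have $\rho^*H\sim_\RR N+V+(t_0/2)f^*A$ with $V$ effective and vertical. Since $\rho^*H$ is integral, we may perturb the positive coefficients on the right to rational ones and clear denominators. This gives
$$m\rho^*H\sim N_1+V_1+m'f^*A,\qquad m,m'>0,$$
where $N_1$ and $V_1$ are effective, $N_1$ is supported on $N$, and $V_1$ is vertical. The divisor $\rho_*N_1$ is not big, because $\rho_*N=\rho_*\tau-\rho_*P$ is not. By Lemma \ref{criterion}, for every $i\geq 1$ and every $A'\in|im'A|$, a section of $imH$ with divisor $\rho_*(iN_1+iV_1+f^*A')$ extends. Every non-zero element of $\CC(T)$ is a quotient of two such sections.
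\end{proof}

\subsection{Families over a curve}
We can now carry out the induction.

\begin{lem}\label{nef}
Let $X$ be a normal projective variety of dimension $n\geq 2$, let $Y$ be an effective ample Cartier divisor, and let $D$ be a Cartier divisor which is semiample on $Y_{\rm red}$. Let $q:X\to B$ be a surjection onto a smooth curve, with general fiber $X_t$. If
$$D^{n-2}\cdot Y\cdot X_t=0,$$
then $D$ is nef on $X_t$.
\end{lem}
\begin{proof}
For $n=2$ the hypothesis cannot hold, so let $n\geq 3$. We first note that $D^{n-1}\cdot Y=0$. Otherwise $D$ would be nef and big on a very general member $Y''$ of a very ample multiple of $Y$. It would then be nef and big on the general fiber of $Y''\to B$, against the hypothesis.

Let $A$ be ample on $B$. Then $(D+q^*A)^{n-1}\cdot Y=0$. Replacing $D$ by a multiple of $D+q^*A$ affects neither the hypothesis nor the conclusion. We may therefore assume that we are in the setting ($*$), and that $q|_{Y_{\rm red}}$ factors through the image of $p$. If $\dim(W)<b$, all sections extend. If $\dim(W)=b$, the functions pulled back from $B$ lift to every $Y'_k$, so $\sF\neq T_W$ and Lemma \ref{nonvanishing} applies. In both cases $mD\sim\sum a_iX_i$ for some $m>0$, prime divisors $X_i$ and $a_i>0$.

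Since $D$ is nef on $Y$, the numbers $D^{n-3}\cdot Y\cdot X_t\cdot X_i$ are non-negative. Their weighted sum is zero, so each is zero. Suppose $X_i$ dominates $B$. If $X_i\subset Y$, then $D$ is nef on $X_i$. Otherwise the normalization of $X_i$ satisfies the hypotheses of the lemma, so $D$ is nef on $X_i\cap X_t$ by induction. A curve in $X_t$ on which $D$ is negative would lie in one of these $X_i$, so there is no such curve.
\end{proof}

The last ingredient is a variant of Mumford's proof of Ramanujam's vanishing theorem (see \cite{reid}).

\begin{lem}\label{bogomolov}
Let $M$ be a smooth projective variety of dimension $d\geq 2$. Let $A$ be ample and $D$ nef, with $D^{d-1}\cdot A=0$ and $D^{d-2}\cdot A^2>0$. Then $H^1(M,D-A)=0$.
\end{lem}
\begin{proof}
Put $N=A-D$ and $\Omega=D+\epsilon A$, with $0<\epsilon<1/d$ rational. The form $\langle x,y\rangle=x\cdot y\cdot\Omega^{d-2}$ satisfies the Hodge index theorem. We have $D^{d-1}\cdot G=0$ for every effective divisor $G$, because $lA-G$ is effective for large $l$. So $D^{d-1}$ is numerically trivial, and $\langle N,N\rangle>0$ if $\epsilon$ is small. For $G$ effective and non-zero, the numbers $a_j=G\cdot A^j\cdot D^{d-1-j}$ are non-negative, with $a_0=0$ and $a_{d-1}>0$. Hence
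$$\langle N,G\rangle=\sum_{j=1}^{d-1}\left[\binom{d-2}{j-1}-\epsilon\binom{d-2}{j}\right]\epsilon^{j-1}a_j>0.$$
In particular $\langle N,\Omega\rangle>0$.

Suppose that $0\to\sO\to\mathscr{V}\to\sO(N)\to 0$ is a non-split extension. By Bogomolov's inequality $\mathscr{V}$ is not $\Omega$-semistable. So it has a saturated subsheaf $\sO(N-G)$ with $\langle N-2G,\Omega\rangle>0$. This subsheaf has positive degree, so it maps non-trivially to $\sO(N)$. Thus we may take $G$ effective, and $G\neq 0$ as the extension does not split. From $c_2(\mathscr{V})=0$ we get $\langle N-G,G\rangle\leq 0$. So $0<\langle N,G\rangle\leq\langle G,G\rangle$, and the Hodge index theorem gives $\langle N,N\rangle\leq\langle N,G\rangle$.

On the other hand $\langle N-2G,N-2G\rangle\geq\langle N,N\rangle>0$. Thus $N-2G$ and $N$ both lie in the positive cone, and $\langle N,N\rangle>2\langle N,G\rangle$. This is a contradiction.
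\end{proof}

\subsection{The extension theorems}

\begin{proof}[Proof of Theorem \ref{singular}]
The case $n=3$ is the classical Albanese argument. We must show that $p$ extends if it maps onto a smooth curve $Z$ of positive genus. By the Lefschetz theorem $H^1(X,\mathbb{Z})\simeq H^1(Y,\mathbb{Z})$, so $p^*$ defines a morphism $a:X\to\on{Jac}(Z)$. After a translation it agrees with $p$ on the connected reduced scheme $Y$. For $\Theta$ ample we have $(a^*\Theta)^2\cdot Y=0$. So $a(X)$ is a curve, and hence equals $Z$.

Now let $n\geq 4$, and embed $Z$ in a projective space $\PP$. By the Grothendieck--Lefschetz theorem $\on{Pic}(X)\simeq\on{Pic}(Y)$, so we are in the setting ($*$).

\emph{Step 1: $\dim(W)=b$ and $\sF\neq 0$.} Otherwise the homogeneous coordinates on $\PP$ extend to sections of $\sO_X(D)$, by Lemmas \ref{vanishing} and \ref{criterion}. Some $n-1$ linear combinations of them have no common zero on $Y$. Their common zero locus in $X$ is empty, since it would otherwise contain a curve. So we get a morphism $X\to\PP$ extending $p$, with image of dimension at most $n-2$. Each of its fibers meets $Y$, so its image lies in $Z$, and $p$ extends.

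It follows that $p$ is surjective, that $\dim(Z)=b$, and that the natural map $\nu:W\to Z$ is finite and surjective. Since the general leaves of $\sF$ have rationally connected closures, $W$ and $Z$ are uniruled. The maximal rationally chain connected fibration of $Z$ is a proper morphism on a dense open set \cite[IV.5.2]{kollar}, and its base has dimension less than $b$. So it remains to show that $Z$ has no almost holomorphic fibration.

Suppose $\psi:U\to T$ is one. After shrinking $T$ and applying Noether normalization, we may assume that $T=\mathbb{A}^c$ with $0<c<b$. Write $\psi=(h_1,\dots,h_c)$.

\emph{Step 2: the fibration extends to $X$.} A general fiber of $\psi\circ\nu$ is projective of positive dimension, and meets the complement of a given large open set in codimension at least two. By Lemma \ref{positivity}(1), a general point of it lies on a complete curve in the fiber along which $\sF$ is ample. The map $dh_i:\sF\to\sO$ vanishes on such curves. So the $h_i$ are first integrals, and $\sF\neq T_W$.

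By Lemma \ref{nonvanishing}, $h_i$ is the restriction of a quotient $s_1/s_0$ of sections on $X'$. Over $U$ the function $h_i$ also lifts to each $Y'_k$. By uniqueness of lifts, $s_1$ is the product of $s_0$ with this lift on each $Y'_k$. By Krull's intersection theorem $s_1/s_0$ is regular at all points of $Y'$ over $U$, and it restricts to $h_i$ there. Taking traces, we obtain a morphism
$$\Psi:X\setminus\Pi\to\mathbb{A}^c,$$
where $\Pi$ is a divisor disjoint from $p^{-1}(U)$, such that $\Psi=\psi\circ p$ on $p^{-1}(U)$.

For general $t$, the fiber $\Psi^{-1}(t)$ is smooth of dimension $d=n-c\geq 3$. Let $M$ be the closure of a component which meets $p^{-1}(U)$. The set $M\cap p^{-1}(U)$ is open in $M\cap Y$. It is also closed, being the intersection of $M$ with the compact set $(\psi\circ p)^{-1}(t)$. Since $M\cap Y$ is connected, it lies in $p^{-1}(U)$. Hence $M\cap\Pi$ misses $Y$. As $\Pi$ is Cartier and $Y$ is ample, $M\cap\Pi$ is empty. So $M$ is a smooth projective connected component of $\Psi^{-1}(t)$. Since $p(M\cap Y)\subset\psi^{-1}(t)$, which has dimension $d-2$, we have $D^{d-1}\cdot Y\cdot M=0$.

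\emph{Step 3: $p$ extends along the fibers.} Let $w\in W$ be general, put $F=g^{-1}(w)$ and $t=\psi(\nu(w))$, and let $M$ be the component containing $\pi(F)$. It contains $\pi(g^{-1}(w'))$ for all nearby $w'$ over $t$. Therefore $\dim p(M\cap Y)=d-2$, that is, $D^{d-2}\cdot Y^2\cdot M>0$.

Choose a line through $t$, and take the component of its preimage under $\Psi$ which contains $M$. Let $X_B$ be the normalization of the closure in $X\times\PP^1$ of the graph of $\Psi$ on this component. Let $q:X_B\to B$ be the Stein factorization of the map to $\PP^1$. The preimage of $p^{-1}(U)$ dominates $B$, because $\psi\circ\nu$ is a submersion at $w$. So the general fibers of $q$ map birationally onto varieties as in Step 2, and those over different points of the line are disjoint in $X$. A curve contracted by $X_B\to X$ would dominate $B$ and give a point common to all of them. Hence $X_B\to X$ is finite, and $Y$ pulls back to an ample divisor.

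By Lemma \ref{nef}, $D$ is nef on the general fiber of $q$. Moving $w$ slightly, we may assume that $D$ is nef on $M$. By Lemma \ref{bogomolov}, $H^1(M,D-Y)=0$. Thus the homogeneous coordinates extend from the scheme $M\cap Y$ to sections of $\sO_M(D)$.

\emph{Step 4: the first obstruction vanishes.} Since $\sF\neq 0$, there is a smallest $k$ with $\theta_k\neq 0$, and $\theta_k$ is a derivation on all of $\sO_W$. As $\nu$ is generically \'etale, $\theta_k(u)\neq 0$ for some affine coordinate $u$ on $\PP$. Because $w$ is general, $\theta_k(u)$ has non-zero image in $\sR_k\otimes\CC(w)=H^1(F,-kL)$.

Near $F$, the fiber $M'=(\Psi\circ\pi)^{-1}(t)$ is smooth, and $M'\cap Y'$ is a flat family of nodal curves on which negative multiples of $L$ have no sections. So $u$ has at most one lift to $M'\cap Y'_k$ near $F$. By Step 3, $u$ lifts to a whole neighborhood of $F$ in $M'$. Hence the obstruction $\theta_k(u)$ restricts to zero on $M'\cap Y'$ near $F$, and therefore on $F$. This is a contradiction.
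\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Two extensions of the same map define a morphism $X\to Z\times Z$ sending $Y$ into the diagonal. The pullback $A$ of an ample divisor satisfies $A^{n-1}\cdot Y=0$. So the fibers of this morphism have positive dimension and meet $Y$. Its image therefore lies in the diagonal, which proves injectivity.

Suppose that $p:Y\to Z$ does not extend. By Theorem \ref{singular}, $Z$ is uniruled of dimension $n-2$, and we are done if $n=3$. For $n\geq 4$ we keep the notation of the previous proof. The first non-zero obstruction $\theta_k$ gives a non-zero map $\Omega^1_Z\to\nu_*\sR_k$. Let $\sG$ be its image, so that $0\neq\sG^\vee\subset T_Z$.

Let $\ell:\PP^1\to Z$ be a general member of a minimal covering family of rational curves. It passes through a general point and avoids any given closed subset of codimension two \cite[II.3.7]{kollar}. So $C=W\times_Z\PP^1$ is a reduced curve, and $\sE_k$ is ample on each of its components by Lemma \ref{positivity}(1). Hence
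$$H^0(\PP^1,\ell^*\sG)\subset H^0(C,\sR_k|_C)=0,$$
and $\ell^*\sG^\vee$ is ample.

By \cite[Proposition 2.7]{ADK}, a smooth projective variety whose tangent bundle has a non-zero subsheaf which is ample on a general minimal rational curve has a dense open subset which is a $\PP^e$-bundle, with $e\geq 1$. By Theorem \ref{singular} the base of this bundle is a point. So $Z\simeq\PP^{n-2}$.
\end{proof}

For rational fibers we obtain a description of $X$ which allows arbitrary degenerations.

\begin{cor}\label{conic}
Let $X$, $Y$ and $Z\not\simeq\PP^{n-2}$ be as in Theorem \ref{main}, and let $p:Y\to Z$ be a surjection with general fiber $\PP^1$, for example a conic bundle. Then $p$ extends to $\wt p:X\to Z$, which is flat if $p$ is. For general $z\in Z$, the pair $(X_z,Y_z)$ is $\PP^2$ with a line or a conic, or a Hirzebruch surface with a section.
\end{cor}
\begin{proof}
The extension exists by Theorem \ref{main}. If $p$ is flat, every fiber of $\wt p$ meets the ample divisor $Y$ in a curve, and so has dimension two. As $X$ and $Z$ are smooth, $\wt p$ is then flat. The general $X_z$ is a smooth connected surface with $(K_{X_z}+Y_z)\cdot Y_z=-2$. Since $Y_z$ is ample, $X_z$ has a $(K_{X_z}+Y_z)$-negative extremal ray, and it has length at least two. This gives the listed cases.
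\end{proof}

\begin{ex}\label{cone}
Let $q_2,q_4,q_8$ be general forms in $x_1,\dots,x_4$ of the indicated degrees, and put
$$f_1=x_1,\qquad f_2=x_0f_1+q_2,\qquad f_4=x_0^2f_2+q_4.$$
The octic $Y_0=\{x_0^4f_4+q_8=0\}\subset\PP^4$ is smooth at $o=[1:0:0:0:0]$, with tangent hyperplane $x_1=0$, and it is smooth elsewhere by Bertini's theorem. Let $X$ be the blow-up of $\PP^4$ at $o$, with hyperplane class $h$ and exceptional divisor $E$. The strict transform $Y\in|8h-E|$ is smooth and ample.

On $Y_0$, the forms $f_1,f_2,f_4$ vanish simultaneously only at $o$. Their leading terms there are the restrictions of $-q_2,-q_4,-q_8$ to $x_1=0$, and these have no common zero on $E\cap Y\simeq\PP^2$. So $f_i$ defines a section of $i(h-2E)|_Y$, and we get a morphism
$$p:Y\to\PP(1,2,4)\simeq\PP(1,1,2)$$
which is finite on $E\cap Y$. Away from $E$, the fiber over $[1:\alpha:\beta]$ is isomorphic to the part with $x_1\neq 0$ of the curve
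$$q_4+\alpha(\alpha x_1^2-q_2)^2-\beta x_1^4=q_8+\beta(\alpha x_1^2-q_2)^4=0$$
in $\PP^3$. This curve is smooth and irreducible for $\alpha=\beta=0$, and hence for general $\alpha,\beta$. Thus $p$ is a surjection with connected fibers onto a quadric cone. It does not extend, since the two extremal contractions of $X$ have images $\PP^4$ and $\PP^3$, so that $X$ maps onto no surface.
\end{ex}

\end{document}
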